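\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\A}{\mathbb{A}}\newcommand{\C}{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\DD}{\mathbb{D}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}
\newcommand{\LNA}{\mathbf{L}^{\mathrm{NA}}}\newcommand{\tb}{\tilde\beta}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lct}{lct}\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Spec}{Spec}
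\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\MA}{MA}\DeclareMathOperator{\Ric}{Ric}
\newcommand{\LC}{\mathrm{LC}}\newcommand{\Dh}{\mathrm{DH}}\newcommand{\QM}{\mathrm{QM}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Canonical degenerations to coupled K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the algebraic Hamilton-Tian theorem of Blum, Liu, Xu and Zhuang to projective klt pairs whose anticanonical class is written as a sum of big real classes. Whenever the corresponding $h$-invariant is finite, for instance when the summands are nef, there is a canonical two-step degeneration to a reduced uniformly Ding stable limit. Over $\C$ the limit carries a coupled K\"ahler-Ricci soliton, whose components may live on different birational models.
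\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The ground field $\Bbbk$ is algebraically closed and has characteristic zero.

\section{Introduction}

When a Fano variety has no K\"ahler-Einstein metric, one can change either the variety or the equation. In the first direction, Blum, Liu, Xu and Zhuang \cite[Theorem 1.1]{BLXZ}, building on work of Han and Li \cite{HL24}, proved that every log Fano pair degenerates in two canonical steps to a pair with a K\"ahler-Ricci soliton. In the second, Hultgren and Witt Nystr\"om \cite{HWN} proposed to split the anticanonical class and to look for one metric $\omega_i$ in each summand. The solitons of this theory, introduced in \cite{Hul}, solve
\begin{equation}\label{e:soliton}
\Ric\omega_i+dd^c\langle \mathsf m_i,\xi\rangle=\omega_1+\dots+\omega_k+[B],\qquad 1\le i\le k.
\end{equation}
Here $B$ is a boundary, $\xi$ is a vector in the Lie algebra of a torus, and $\mathsf m_i$ is the moment map of $\omega_i$. This system is again obstructed. We show that it becomes solvable after a canonical degeneration.

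Let $(X,\Delta)$ be a projective klt pair of dimension $n\ge1$. A \emph{decomposition} $L_\bullet$ is a relation
\[
-(K_X+\Delta)\sim_\R L_1+\dots+L_k
\]
with $L_i$ big $\R$-Cartier $\R$-divisors. For a valuation $v$ of finite log discrepancy, let $\Dh_{L_i,v}$ be the limit distribution of the orders $v(s)/m$ of sections of $mL_i$ (see Section \ref{ss:construction}). Put
\begin{equation}\label{e:beta}
\tb(v)=A_{X,\Delta}(v)+\sum_{i=1}^k\log\int_\R e^{-\lambda}\,\Dh_{L_i,v}(d\lambda),\qquad h(X,\Delta;L_\bullet)=\inf_v\tb(v).
\end{equation}
Our limits are \emph{coupled log Fano pairs} $\bY$ (Definition \ref{d:coupled}). Such an object determines mutually birational polarized varieties $(Y_i,P_i)$, and a divisor $B$ on a common resolution $W$ with $K_W+B+\sum P_i\sim_\R0$. A soliton on $\bY$ is a solution of \eqref{e:soliton} by currents $\omega_i\in c_1(P_i)$ with bounded potentials.

\begin{thm}\label{t:main}
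Let $L_\bullet$ be a decomposition on a projective klt pair $(X,\Delta)$. Then $h(X,\Delta;L_\bullet)>-\infty$ if and only if
\begin{equation}\tag{$\star$}\label{e:star}
(X,\Delta+D_1+\dots+D_k)\text{ is klt for some effective }D_i\sim_\R L_i.
\end{equation}
In this case there is a canonical two-step degeneration of $(X,\Delta;L_\bullet)$ to a K-polystable $(\bY,\xi)$. The limit is reduced uniformly Ding stable, and for $\Bbbk=\C$ it carries a coupled K\"ahler-Ricci soliton.
\end{thm}

Condition \eqref{e:star} holds whenever the $L_i$ are nef. So the theorem applies to every decomposition of $c_1$ of a Fano manifold into K\"ahler classes. For $k=1$ and $L_1$ ample it is \cite[Theorem 1.1]{BLXZ}. The two steps are described by the next two statements.

\begin{thm}\label{t:first}
Assume \eqref{e:star}. Then exactly one valuation $v$ minimizes $\tb$. It is special; in particular it is quasi-monomial, and the associated graded of the multi-section ring in Section \ref{ss:construction} is finitely generated. Its central fiber $(\bX_0,\xi)$ is K-semistable, and $v$ is the only special valuation with this property.
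\end{thm}

\begin{thm}\label{t:second}
A K-semistable $(\bX_0,\xi)$ has an equivariant special test configuration with vanishing $\beta_\xi$ and K-polystable central fiber, and this fiber is unique up to isomorphism. Every K-polystable $(\bY,\xi)$ is reduced uniformly Ding stable, and carries a coupled K\"ahler-Ricci soliton if $\Bbbk=\C$.
\end{thm}

For an ample decomposition, one might hope to reach the limit in a single family on which all the $L_i$ stay ample. This is false.

\begin{thm}\label{t:examples}
\textup{(1)} There is a smooth Fano sixfold $X$ with an ample decomposition $-K_X=L_1+L_2$ whose limit satisfies $(P_1+P_2)^6<(-K_X)^6$.

\textup{(2)} There is a log del Pezzo pair with an ample decomposition whose limit has $Y_1\cong Y_2\cong\mathbb F_2$ and $Y_3\cong\PP(1,1,2)$.
\end{thm}

\begin{rem}
The degeneration of \cite{BLXZ} has been extended to other weight functions by Wang \cite{Wang}, and to log Fano fibration germs by Han, Miao, Qi, Wang and Zhang \cite{HMQWZ}. Both works concern a single anticanonical polarization. K-stability for one big anticanonical class is studied in \cite{DZ,Xu23}, and klt conditions of type \eqref{e:star} for tuples of divisors appear in \cite{KL}.

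Coupled solitons on toric and horosymmetric manifolds are treated in \cite{Hul,DH}. The closest general result is that of Fujita and Hashimoto \cite{FH}. For a Fano manifold with a rational ample decomposition, they prove that coupled K\"ahler-Einstein metrics exist exactly under reduced uniform Ding stability. Their definition already lets the test configurations of the $L_i$ have different total spaces. They do not construct degenerations of unstable decompositions.

We do not address convergence of the coupled flow, or higher regularity of the solitons.
\end{rem}

\subsection{Outline of the proof}

Step 1: We replace $X$ by the $\Proj$ of a multi-section ring. This is a log Fano pair $Z$ with a torus action, and the $L_i$ become points of its moment polytope. The weights of \cite{BLXZ} are positive functions on the polytope. Ours are singular measures, carried by finitely many possibly irrational slices. We control them through concavity on an Okounkov body.

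Step 2: Existence of a minimizer uses bounded complements, as in \cite{BLX,HL24}. Uniqueness and the first variation come from one finite-dimensional inequality (Lemma \ref{l:H}), based on the convexity results of \cite{XZ21,BLXZ}. Finite generation then follows from \cite{LXZ}, by the method of \cite[Section 5]{BLXZ}.

Step 3: For the second degeneration we use the two-parameter families of \cite{LWX,ABHX}. Since the weights see only a few slices, an extra argument is needed to show that the central fiber is irreducible. Uniform stability is obtained along the lines of \cite[Appendix]{XZ20}.

Step 4: The existence theorem of \cite{HL23} does not apply to singular weights. We construct the soliton directly, adapting the variational arguments of \cite{BBJ,Li,DZ}.

\section{Preliminaries}

\noindent{\bf Notation and Conventions:} Boundaries of log Fano pairs, and the divisor $\Delta$ above, are effective $\Q$-divisors. Valuations have finite log discrepancy and may be trivial. A valuation is \emph{rational} if it equals $c\cdot\ord_E$ with $c\in\Q_{\ge0}$. The weight and coweight lattices of a torus $\T$ are $M(\T)$ and $N(\T)$. Results in \cite{BLXZ} are numbered as in the arXiv version.

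\subsection{Filtrations}
Let $(Z,\Delta_Z)$ be a log Fano pair with a faithful action of a torus $\T$, and write $A=A_{Z,\Delta_Z}$. Let
\[
R=\bigoplus_{m\in r\mathbb N}R_m,\qquad R_m=H^0(Z,-m(K_Z+\Delta_Z)),
\]
with its canonical $\T$-action. We replace $r$ by a multiple whenever convenient. Filtrations are multiplicative and linearly bounded. \emph{Filtrations of $R$ and valuations on $Z$ are always $\T$-invariant.} Any two filtrations have a common compatible basis of eigenvectors.

A valuation $w$ defines the filtration $\cF_w$. We mostly use its translate with order function
\[
\bar w(s)=w(s)-mA(w),\qquad s\in R_m.
\]
As the $\alpha$-invariant is positive, there is $C_0\ge1$ such that
\begin{equation}\label{e:bound}
-A(w)\le\bar w(s)/m\le C_0A(w)\qquad(0\ne s\in R_m).
\end{equation}
The lower bound is attained on every basis of $R_m$.

Each valuation of $K(Z)^\T$ extends to $Z$, and its extensions are the twists $w_\eta$ of any one of them, where $\eta\in N(\T)_\R$. On a section of weight $\alpha$ we have $\bar w_\eta(s)=\bar w(s)+\langle\alpha,\eta\rangle$; see \cite[Section 3]{Li} or \cite[Section 2]{FH}. The twists of the trivial valuation are denoted $\wt_\eta$.

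We need the following properties of the monotone functional $\LNA$.

\begin{prop}[\cite{BLXZ}]\label{p:BLXZ}
\textup{(1)} For every filtration $\cF$ there is a valuation $w$ with $\bar w\ge\ord_\cF-m\LNA(\cF)$ on each $R_m$. If $\cF$ is a finitely generated $\Z$-filtration, $w$ can be chosen to be a rational lc place of a $\Q$-complement. Moreover $\LNA(\cF_w)\le A(w)$ for every $w$.

\textup{(2)} For valuations $w,w'$ and $a,a'\ge0$, there is a valuation $w''$ with $\bar w''\ge a\bar w+a'\bar w'$. In particular $A(w'')\le aA(w)+a'A(w')$.
\end{prop}

Part (1) is \cite[Lemma 3.8, Remark 3.9, Corollary 3.11]{BLXZ}. For (2), apply it to the midpoint of the geodesic from $\cF_{2aw}$ to $\cF_{2a'w'}$, and use the convexity of $\LNA$ \cite[Proposition 3.12]{BLXZ}.

\subsection{Special valuations}
A quasi-monomial valuation $w$ is \emph{special} if $\gr_wR$ is finitely generated and the induced degeneration $(Z_w,\Delta_w)$, with $Z_w=\Proj\gr_wR$, is klt. This pair is then log Fano, with anticanonical ring $\gr_wR$. The grading by $\bar w$ is the canonical action of a vector $\xi_w$. We write $\T_w$ for the torus generated by $\T$ and $\xi_w$. Integer-valued special valuations correspond to equivariant special test configurations. See \cite{LX,HL24,LXZ}.

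The next lemma is standard; compare \cite[Lemma 2.10]{LX} and \cite[Section 3]{LWX}.

\begin{lem}\label{l:compose}
Let $w$ be special, and let $w'$ be a $\T_w$-invariant special valuation on $Z_w$, possibly trivial. Fix $0<\e\ll1$. For every $\zeta\in N((\T_w)_{w'})_\R$ close to $\xi_w+\e\xi_{w'}$, there is a special valuation $w^\zeta$ on $Z$ with central fiber $(Z_w)_{w'}$ and vector $\zeta$. We may require that finitely many given eigenvectors of $R$ degenerate to their iterated initial forms.
\end{lem}

\begin{proof}
Choose eigenvectors of $R$, including the given ones, whose iterated initial forms generate $\gr_{w'}\gr_wR$. In these coordinates, consider the ideals of $Z$ and of the components of $\Delta_Z$. Their initial ideals for the weight $\zeta$ are their iterated initial ideals \cite[Proposition 1.13]{Stu}. So the filtration defined by $\zeta$ has the domain $\gr_{w'}\gr_wR$ as its associated graded ring. It is therefore a translate of the filtration of a valuation, and this valuation has the stated klt central fiber.
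\end{proof}

\subsection{Torus quotients}
The origin is interior to the moment polytope $\Pi$ of $\T$, since $-\min_\Pi\langle\cdot,\eta\rangle=A(\wt_\eta)>0$ for $\eta\ne0$. Hence $Q=\Proj\bigoplus R_m^\T$ is a normal variety with function field $K(Z)^\T$. Put
\[
\|w\|=\inf_{\eta\in N(\T)_\R}A(w_\eta).
\]

\begin{lem}\label{l:quotient}
There is a log Fano pair $(Q,\Delta_Q)$ with anticanonical ring $\bigoplus R_m^\T$ such that, if $w$ restricts to $v$ on $Q$, then $\bar w=\bar v$ on $R_m^\T$ and $\|w\|=A_{Q,\Delta_Q}(v)$. The infimum defining $\|w\|$ is attained, and at a rational $\eta$ if $w$ is rational.
\end{lem}

\begin{proof}
For a rational $m$-canonical form $\Omega$, let $a_\Omega$ be the log discrepancy function of the sub-pair with boundary $-\frac1m\operatorname{div}\Omega$. It does not depend on the model. Write $K(Z)=K(Q)(\chi_1,\dots,\chi_d)$ with eigenfunctions $\chi_j$. For $s\in R_m^\T$ we have
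\[
s^{-1}=\Omega_s\wedge(d\log\chi_1\wedge\dots\wedge d\log\chi_d)^{m}
\]
with $\Omega_s$ a form on $Q$. The valuation $w$ is monomial in the $\chi_j$ over $v$. Computing on the product of a model of $Q$ with a toric variety gives
\begin{equation}\label{e:form}
\bar w(s)=-m\,a_{s^{-1}}(w)=-m\,a_{\Omega_s}(v).
\end{equation}
Set $\Delta_Q=-\frac1m(\operatorname{div}\Omega_s+\{s=0\})$ on $Q$. This is independent of $s$. It identifies the anticanonical ring, and \eqref{e:form} becomes $\bar w(s)=\bar v(s)$.

Let $s_j\in R_{m_j}$ be eigenvectors generating $R$, with weights $\alpha_j$. Then
\[
A(w_\eta)=\max_j\ -\bigl(\bar w(s_j)+\langle\alpha_j,\eta\rangle\bigr)/m_j.
\]
By linear programming duality, the minimum over $\eta$ is attained as claimed. It equals the maximum of $-\bar w(s)/m$ over monomials $s\in R_m$ of weight zero, which is $A_{Q,\Delta_Q}(v)$. In particular this number is positive for nontrivial $v$.

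Finally, each prime divisor $E\subset Q$ is dominated by an invariant prime divisor $E'$ of the semistable locus, and $\ord_{E'}$ restricts to $b\ord_E$ with $b\ge1$. Thus $bA_{Q,\Delta_Q}(E)\le A(E')\le1$, so $\Delta_Q\ge0$.
\end{proof}

For $s\in R_m^\T$, the divisor $\frac1m\{s=0\}$ is a $\Q$-complement exactly when $\bar w(s)\le0$ for all $w$. So it is one on $Z$ if and only if it is one on $Q$, and the lc places correspond. Let $\LC$ be the set of rational lc places on $Z$ of such complements. It is stable under rational twists and scalings. By \cite{BCHM}, $\cF_w$ is finitely generated for $w\in\LC$.

\subsection{Coupled log Fano pairs}\label{ss:coupled}

\begin{defn}\label{d:coupled}
A \emph{coupled log Fano pair} $\bX$ consists of a log Fano pair $(Z,\Delta_Z)$, a faithful action of a torus $\T_0$ with moment polytope $\Pi_0$, and vectors
\[
u_i=t_i(1,p_i),\qquad t_i>0,\quad p_i\in\Int\Pi_0,\quad\textstyle\sum_{i=1}^k u_i=\kappa:=(1,0).
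\]
We require that no rational linear hyperplane of $M(\T_0)_\R$ contain all the $p_i$.
\end{defn}

From now on $\T\supset\T_0$. A special valuation $w$ gives a coupled log Fano pair $\bX_w$, with underlying pair $(Z_w,\Delta_w)$ and the same $u_i$. These are the degenerations we consider.

Let $K=K(Z)^{\T_0}$, of transcendence degree $n$. For $u=(m,\alpha)$, let $R_u\subset R_m$ be the $\T_0$-weight space of weight $\alpha$. If $u$ is interior to the weight cone, the quotient $X_u=\Proj\bigoplus_lR_{lu}$ has function field $K$ and a polarization $P_u$. By variation of GIT (see \cite{AH}), there is a rational fan such that $X_u$ is constant and $P_u$ is linear on the relative interior of each cone. This defines $(X_u,P_u)$ for real $u$. Put $(X_i,P_i)=(X_{u_i},P_{u_i})$.

Let $(Q_0,\Delta_{Q_0})$ be the pair given by Lemma \ref{l:quotient} for $\T_0$, so $Q_0=X_\kappa$. Let $\pi\colon W\to Q_0$ be an equivariant resolution dominating all the $X_u$. Multiplication of sections gives $P_\kappa=\sum P_i+F$ on $W$, with $F\ge0$. Define $B$ by
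\[
K_W+B=\pi^*(K_{Q_0}+\Delta_{Q_0})+F.
\]
We call $\bX$ \emph{klt} if $(W,B)$ is sub-klt.

Let $v=w|_K$. Regarding $s\in R_u$ as a section of $P_u$, we have $\bar w(s)=v(s)+\sigma_w(u)$ for a piecewise linear function $\sigma_w$. It satisfies $\sigma_w(\kappa)=-A_{Q_0,\Delta_{Q_0}}(v)$ and $\sum\sigma_w(u_i)=\sigma_w(\kappa)+v(F)$. Hence
\begin{equation}\label{e:AB}
A_{W,B}(v)=-\textstyle\sum_i\sigma_w(u_i).
\end{equation}

\subsection{Non-Archimedean functionals}
Fix a valuation $\nu$ of $K(Q)$ onto $\Z^{\dim Q}$ with one-dimensional leaves. Fix also eigenvectors $\chi^{m,\alpha}\in\operatorname{Frac}R$ of degree $m$ and $\T$-weight $\alpha$, multiplicative in $(m,\alpha)$. To an eigenvector $s\in R_m$ of weight $\alpha$ attach the value $(\alpha,\nu(s/\chi^{m,\alpha}))$. Let $\Gamma_m$ be the set of these values. The Okounkov body $\Sigma=\overline{\bigcup\frac1m\Gamma_m}$ projects onto $\Pi$ and $\Pi_0$. We write $\alpha$ for the projection to $\Pi$, and $\rho_p$ for normalized Lebesgue measure on the fiber $\Sigma_p$ over $p\in\Int\Pi_0$.

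For a filtration $\cF$, let $g_m(\gamma)$ be the largest order of an eigenvector with value $\gamma\in\Gamma_m$. On each weight space these are the successive minima of $\cF$. Let $G_\cF$ be the concave transform, and write $G_w$ for that of $\bar w$. We recall two facts.
\begin{itemize}
\item For $m\gg0$, all points of $\frac1m(M(\T)\times\Z^{\dim Q})$ in a given compact subset of $\Int\Sigma$ lie in $\frac1m\Gamma_m$ \cite{KK}.
\item We have $g_m(\gamma)\le mG_\cF(\gamma/m)$. If $\gamma_m/m\to x\in\Int\Sigma$, then $g_m(\gamma_m)/m\to G_\cF(x)$; see \cite{BC} and \cite[Section 3]{WN}.
\end{itemize}

\begin{lem}\label{l:slices}
Let $V_m=R_{(m,\alpha_m)}$ with $\alpha_m/m\to p\in\Int\Pi_0$, and let $f$ be continuous on $\Pi\times\R$. For an eigenbasis $(s_j)$ of $V_m$, put
\[
I_m(\cF)=\frac1{\dim V_m}\sum_jf\Bigl(\frac{\alpha(s_j)}m,\frac{\ord_\cF(s_j)}m\Bigr),\qquad I(\cF)=\int f(\alpha,G_\cF)\,d\rho_p.
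\]
\begin{enumerate}
\item The ratio $\dim V_m/m^n$ has a positive limit. If the bases are compatible with $\cF$, then $I_m(\cF)\to I(\cF)$. The integral $I(\cF)$ is continuous in $p$.
\item Suppose $f$ is nondecreasing in its last variable. For each $C$ there are $\e_m\to0$ such that $I_m(\bar w)\le I(\bar w)+\e_m$ for all eigenbases and all $w$ with $A(w)\le C$.
\item If $w$ is quasi-monomial, then $\inf_{\Sigma_p}G_w=\sigma_w(1,p)$. If also $w|_K$ is nontrivial, then $G_w$ is not constant on $\Sigma_p$.
\end{enumerate}
\end{lem}

\begin{proof}
The relative interior of $\Sigma_p$ lies in $\Int\Sigma$, and the fibers vary continuously near $p$. By the first fact, the points of $\frac1m\Gamma_m$ over $\alpha_m/m$ have the stated growth and equidistribute to $\rho_p$. The second fact gives (1).

For (2), the sorted orders of any basis of a weight space are at most the sorted successive minima. So $I_m(\bar w)$ is at most the average of $f(\alpha,G_w)$ over these points. By \eqref{e:bound}, the concave functions $G_w$ are uniformly bounded. They are therefore equi-Lipschitz on compact subsets of $\Int\Sigma$, and the averages converge uniformly in $w$.

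By (1), the distribution of $G_w$ on $\Sigma_p$ is independent of $\T$ and $\nu$. For (3), take $\T=\T_0$ and choose $\nu$ so that $w|_K$ is a linear function of $\nu$ \cite[Lemma 4.4]{BLXZ}. Then $G_w$ is affine, and it is nonconstant on the fibers if $w|_K$ is nontrivial. Its minimum on $\Sigma_p$ is $\sigma_w(1,p)$ for rational $p$, hence for all $p$ by continuity.
\end{proof}

Write $\Sigma_i=\Sigma_{p_i}$ and $\rho_i=\rho_{p_i}$. For $\T=\T_0$, define
\[
\tb(w)=\sum_i\log\int e^{-t_iG_w}\,d\rho_i,\qquad h=\inf_w\tb(w)\le0.
\]
Since $\sum t_ip_i=0$, the number $\tb(w)$ depends only on $w|_K$.

For general $\T$ and $\xi\in N(\T)_\R$, let $\mu_i$ be the probability measure proportional to $e^{-t_i\langle\alpha,\xi\rangle}\rho_i$. Set
\[
S_\xi(\cF)=\sum_it_i\int G_\cF\,d\mu_i,\qquad J_\xi(\cF)=\sum_it_i\sup_{\Sigma_i}G_\cF-S_\xi(\cF),\qquad\beta_\xi(w)=-S_\xi(\bar w).
\]
As in \cite{BLXZ}, the torus $\T$ is part of the data $(\bX,\xi)$.

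\begin{defn}
Let $\T_{\max}\supset\T$ be a maximal torus of $\Aut(Z,\Delta_Z)$. We say that $(\bX,\xi)$ is
\begin{enumerate}
\item \emph{K-semistable} if $\beta_\xi(w)\ge0$ for all $w$;
\item \emph{K-polystable} if, in addition, every $\T_{\max}$-invariant special rational $w$ with $\beta_\xi(w)=0$ equals $\wt_\eta$ for some $\eta\in N(\T_{\max})_\Q$;
\item \emph{reduced uniformly Ding stable} if there is $\gamma>0$ such that
\[
\LNA(\cF)-S_\xi(\cF)\ge\gamma\inf_{\eta\in N(\T_{\max})_\R}J_\xi(\cF_\eta)
\]
for all $\T_{\max}$-invariant filtrations $\cF$, where $\cF_\eta$ is the twist.
\end{enumerate}
\end{defn}

Suppose $(\bX,\xi)$ is K-semistable. Then the linear function $\eta\mapsto\beta_\xi(\wt_\eta)$ vanishes. Also $\bX$ is klt: by \eqref{e:AB} and Lemma \ref{l:slices}(3), $A_{W,B}(w|_K)>\beta_\xi(w)\ge0$ whenever $w|_K$ is divisorial.

\subsection{The coupled pair of a decomposition}\label{ss:construction}
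Let $L_\bullet$ be a decomposition on $(X,\Delta)$. Write $L_i=\sum_j c_{ij}H_j$ with $H_j$ very ample, and put $L_i^{(m)}=\sum_j\lfloor mc_{ij}\rfloor H_j$. We define $\Dh_{L_i,v}$ as the limit distribution of the successive minima of $v/m$ on $H^0(X,L_i^{(m)})$. The proof of Lemma \ref{l:slices}(1) uses no finite generation. It shows that this limit exists, depends continuously on the class $L_i$, and is the distribution of a concave function on a convex body.

\begin{prop}\label{p:necessary}
If \eqref{e:star} fails, then $h(X,\Delta;L_\bullet)=-\infty$.
\end{prop}

\begin{proof}
The base ideals of $|L_i^{(m)}|$ form a graded sequence $\mathfrak b^i_\bullet$. Let $\mathfrak b_\bullet$ be the product of these sequences. If $\lct(X,\Delta;\mathfrak b_\bullet)>1$, then general members of $|L_i^{(m)}|$ and $|H_j|$ give \eqref{e:star} for $m\gg0$. So the threshold is at most $1$. By \cite[Theorem 1.1]{Xu20}, it is computed by a nontrivial quasi-monomial valuation $v$. Thus $A_{X,\Delta}(v)\le\sum b_i$, where $b_i=v(\mathfrak b^i_\bullet)$.

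The concave function defining $\Dh_{L_i,v}$ is at least $b_i$. It is not constant, since $L_i$ is big and $v$ is nontrivial. Hence it exceeds $b_i$ on the interior of its domain. As $c\to\infty$, we get
\[
\tb(cv)\le\sum_i\log\int e^{-c(\lambda-b_i)}\,\Dh_{L_i,v}(d\lambda)\to-\infty.\qedhere
\]
\end{proof}

Now assume \eqref{e:star}. Then $X$ is of Fano type, so $\Pic X$ is a lattice. Let $\Lambda\subset\Pic X$ be the smallest saturated sublattice whose real span contains all the $L_i$. By \cite{BCHM},
\[
C=\Spec\bigoplus_{D\in\Lambda}H^0(X,D)
\]
is a normal affine variety. Its weight cone is rational, polyhedral and strictly convex. Add the primitive generators of the extremal rays of the dual cone, and let $\deg\colon\Lambda\to\Z$ be the primitive vector in the direction of the sum. Let $Z$ be the $\Proj$ for this grading. It has a faithful action of the torus $\T_0$ with $M(\T_0)=\ker(\deg)$.

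\begin{prop}\label{p:construction}
There is a natural boundary $\Delta_Z$ for which $Z$ and $u_i=L_i$ form a klt coupled log Fano pair $\bX$, with $K=K(X)$ and $\kappa=-(K_X+\Delta)$. Its functional $\tb$ is \eqref{e:beta}. If the $L_i$ are ample, then $(X_i,P_i)=(X,L_i)$ and $(W,B)$ is crepant to $(X,\Delta)$.
\end{prop}

\begin{proof}
Let $U\to X$ be the torsor of $\Lambda$. The map $U\to C$ is birational, because $\Lambda$ contains big classes. Every prime divisor of $C$ comes from one of $U$, because $\cO(U)=\cO(C)$. Pull $\Delta$ back to $\Delta_U$ and push it forward to $\Delta_C$. The tautological trivialization of $r(K_U+\Delta_U)$ then trivializes $r(K_C+\Delta_C)$, and it has weight $r\kappa$.

By \eqref{e:star} and rational approximation, there is $s\in H^0(X,m\kappa)$ with $(X,\Delta+\frac1m\{s=0\})$ klt. Let $w$ be an invariant divisorial valuation centered on $C$, with restriction $v$ to $K(X)$. The computation in \eqref{e:form} gives
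\[
A_{C,\Delta_C}(w)=w(s)/m+A_{X,\Delta+\frac1m\{s=0\}}(v).
\]
Both terms are nonnegative. The second is positive if $v$ is nontrivial. Otherwise the first is positive, as $\kappa$ is interior to the weight cone. So $(C,\Delta_C)$ is klt, and its orbifold quotient $(Z,\Delta_Z)$ by $\Gm$ is log Fano \cite{Kol}. The trivialization identifies $R_{(m,\alpha)}$ with $H^0(X,m\kappa+\alpha)$. The conditions on the $p_i$ follow from bigness and the minimality of $\Lambda$.

Let $w$ be a valuation on $Z$ and $v=w|_K$. For $s\in H^0(X,D)$, the difference $\bar w(s)-v(s)$ depends only on $D$, and is linear in $D$. By \eqref{e:form}, its value at $\kappa$ is $-A_{X,\Delta}(v)$. Summing over the $L_i$ identifies the two definitions of $\tb$. Together with \eqref{e:AB}, it also shows that $A_{W,B}(v)$ is $A_{X,\Delta}(v)$ minus the sum of the asymptotic orders of vanishing of the $L_i$ along $v$. This is at least $A_{X,\Delta+\sum D_i}(v)$, so $\bX$ is klt. The last assertion follows as well.
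\end{proof}

By degenerations and special valuations of $(X,\Delta;L_\bullet)$ we mean those of $\bX$. If $k=1$ and $L_1$ is ample, then $(Z,\Delta_Z)=(X,\Delta)$.

\section{Convexity and uniqueness}

Fix a coupled log Fano pair $\bX$. Choose $\alpha_{i,m}\in M(\T_0)$ with $\alpha_{i,m}/m\to p_i$, and put $V_{i,m}=R_{(m,\alpha_{i,m})}$ and $N_{i,m}=\dim V_{i,m}$. An \emph{$m$-system} is a choice of eigenbasis $(s_{ij})_j$ of $V_{i,m}$ for each $i$. It assigns to a valuation the vector $\lambda(w)$ with entries $\lambda_{ij}(w)=\bar w(s_{ij})/m$. In this section $\T=\T_0$.

Consider the convex function
\[
H_m(\lambda)=\sum_i\log\Bigl(\frac1{N_{i,m}}\sum_je^{-t_i\lambda_{ij}}\Bigr).
\]
It is decreasing in each variable. By Lemma \ref{l:slices}(1), $H_m(\lambda(w))\to\tb(w)$ along systems compatible with $w$.

\begin{lem}\label{l:H}
For each $C$ there are $\e_m\to0$ such that
\[
H_m\bigl(a\lambda(w)+a'\lambda(w')\bigr)\ge h-\e_m
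\]
for every $m$-system, whenever $a,a'\ge0$ and $aA(w)+a'A(w')\le C$.
\end{lem}

\begin{proof}
Take $w''$ from Proposition \ref{p:BLXZ}(2). The left side is at least $H_m(\lambda(w''))$. By Lemma \ref{l:slices}(2) with $f=-e^{-t_i\lambda}$, this is at least $\tb(w'')-\e_m$.
\end{proof}

The next lemma says that one slice determines a valuation on $K$.

\begin{lem}\label{l:rigid}
Take $m$-systems compatible with both $w$ and $w'$. Suppose that for one index $i$ there are constants $d_m$ with
\[
\frac1{N_{i,m}}\sum_j|\lambda_{ij}(w)-\lambda_{ij}(w')-d_m|\to0.
\]
Then $w|_K=w'|_K$.
\end{lem}

\begin{proof}
Discard $o(m^n)$ basis vectors so that the remaining summands tend to zero uniformly. Let $U_m\subset V_{i,m}$ be the span of the remaining vectors. By compatibility, $\bar w-\bar w'=md_m+o(m)$ uniformly on $U_m\setminus\{0\}$.

Write a given $f\in K^\times$ as $s/s'$ with $s,s'\in R_{m_0}^{\T_0}$. Choose $\theta>0$ small enough that $p_i/(1-\theta m_0)\in\Int\Pi_0$, and put $l=\lfloor\theta m\rfloor$. By Lemma \ref{l:slices}(1), the dimension of $R_{(m-lm_0,\alpha_{i,m})}$ is at least $cm^n$ for some $c>0$. So for $m\gg0$ this space contains $x\ne0$ with both $s^lx$ and $s'^{\,l}x$ in $U_m$. Comparing these two sections gives $l(w(f)-w'(f))=o(m)$. Hence $w(f)=w'(f)$.
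\end{proof}

\begin{thm}\label{t:unique}
Any two minimizers of $\tb$ have the same restriction to $K$.
\end{thm}

\begin{proof}
Take systems compatible with two minimizers $w,w'$, and set
\[
\phi_m(\tau)=H_m\bigl((1-\tau)\lambda(w)+\tau\lambda(w')\bigr).
\]
Both $\phi_m(0)$ and $\phi_m(1)$ tend to $h$, while $\phi_m(\frac12)\ge h-\e_m$ by Lemma \ref{l:H}. The second derivative $\phi_m''$ is the sum over $i$ of $t_i^2$ times a variance of $(\lambda_{ij}(w)-\lambda_{ij}(w'))_j$. By \eqref{e:bound}, the probabilities defining this variance are uniformly comparable to $1/N_{i,m}$. So the ordinary variances tend to zero, and Lemma \ref{l:rigid} applies.
\end{proof}

\section{Existence of minimizers}

\subsection{Approximation and compactness}
Here $\T\supset\T_0$ is arbitrary.

\begin{lem}\label{l:dominate}
Given $w$ and finitely many eigenvectors $s_j\in R_m$, there is $w'\in\LC$ with $\bar w'(s_j)\ge\bar w(s_j)-1$ for all $j$.
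\end{lem}

\begin{proof}
Let $\alpha_j$ be the weight of $s_j$, and let $v$ be the restriction of $w$ to $Q$. Take $m'\ge2m$ sufficiently divisible. Then the cone $\{n_j\ge0,\ \sum n_j\alpha_j=0\}$ is generated by exponents of monomials $\prod s_j^{n_j}\in R_{m'}^\T$.

The order function $\lfloor v\rfloor$ on $R_{m'}^\T$ generates a finitely generated $\Z$-filtration contained in $\cF_v$. Apply Proposition \ref{p:BLXZ}(1) to it on $Q$, and extend the resulting valuation rationally to $Z$. This gives $w''\in\LC$ with $\bar w''\ge\bar w-1$ on $R_{m'}^\T$.

Put $c_j=\bar w''(s_j)-\bar w(s_j)+\frac12$. Then $\sum n_jc_j\ge0$ on the above cone. By Farkas' lemma, there is $\eta$ with $c_j+\langle\alpha_j,\eta\rangle\ge0$ for all $j$. Twist $w''$ by a rational approximation of $\eta$.
\end{proof}

\begin{cor}\label{c:approx}
For every $w$ there are $w_m\in\LC$ with $A(w_m)\le A(w)+\frac1m$ and $\liminf G_{w_m}\ge G_w$ on $\Int\Sigma$.
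\end{cor}

\begin{proof}
Apply Lemma \ref{l:dominate} to a basis of $R_m$ realizing the numbers $g_m(\gamma)$ for $\bar w$. The bound on $A(w_m)$ follows from \eqref{e:bound}. We also have $G_{w_m}(\gamma/m)\ge(g_m(\gamma)-1)/m$, and the $G_{w_m}$ are locally equi-Lipschitz.
\end{proof}

\begin{lem}\label{l:compact}
Let $w_j\in\LC$ have bounded log discrepancies. After passing to a subsequence, we can replace each $w_j$ by an element of $\LC$ with the same $A$, the same $\|\cdot\|$ and the same integrals $I$ of Lemma \ref{l:slices}, so that the following holds. There is a quasi-monomial $w$ with $A(w_j)\to A(w)$, $\|w_j\|\to\|w\|$, and $G_{w_j}\to G_w$ locally uniformly on $\Int\Sigma$.
\end{lem}

\begin{proof}
We use three results of \cite{BLX}, where $S$ denotes the expected vanishing order.
\begin{enumerate}
\item[(a)] On a given log Fano pair, divisorial lc places of $\Q$-complements are lc places of $N_0$-complements, for one fixed $N_0$ (Theorem 3.5).
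\item[(b)] In a family of complements with a fiberwise log resolution over a smooth connected base, $S$ is constant along each toroidal family of divisorial lc places (Section 4).
\item[(c)] The function $S$ is continuous on $\QM(Y,E)$ for a log smooth model $(Y,E)$ (Proposition 2.4).
\end{enumerate}
Apply (a) on $Q$, with $N_0$ sufficiently divisible. Then each $w_j$ is an lc place of a complement defined by an element of $R_{N_0}^\T$. Let $\mathfrak b\subset\cO_Z$ be the base ideal of this space. By Lemma \ref{l:quotient}, $\|w\|=A(w)-w(\mathfrak b)/N_0$.

After stratification and \'etale base change, these complements and $\mathfrak b$ have equivariant fiberwise log resolutions whose strata have irreducible fibers. Passing to a subsequence, we may write $w_j=w_{b_j,x_j}$. Here the $b_j$ lie in one smooth connected base, and the weights $x_j$ lie in one simplicial cone. The functions $A$ and $\|\cdot\|$ are linear in $x$ and independent of $b$. So we may assume $x_j\to x$.

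We claim that the integrals $I$ of $w_{b,x_j}$ are independent of $b$. After extending $\Bbbk$, take a very general point $b_0$. On each weight space, the sorted successive minima at $b$ are at least those at $b_0$, by semicontinuity. By (b), their averages over $R_m$ differ by $o(m)$. Hence the two joint distributions of $(\alpha,G)$ on $\Sigma$ agree. The claim follows from the continuity in $p$ in Lemma \ref{l:slices}(1).

We may therefore take all $b_j$ equal to one point $b$. Put $w=w_{b,x}$. Then $w_j\ge(1-o(1))w$ on $R$, and $S(w_j)\to S(w)$ by (c). So $G_{w_j}\to G_w$ in $L^1(\Sigma)$. By concavity, the convergence is locally uniform.
\end{proof}

\subsection{The minimizer of \texorpdfstring{$\tb$}{beta}}

\begin{thm}\label{t:exist}
If $\bX$ is klt, then $\tb$ has a quasi-monomial minimizer.
\end{thm}

\begin{proof}
Take $\T=\T_0$. By Corollary \ref{c:approx} there is a minimizing sequence $w_j\in\LC$. After twisting, $c_j:=A(w_j)=\|w_j\|$. By Lemma \ref{l:compact}, it suffices to bound $c_j$.

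Suppose $c_j\to\infty$, and apply that lemma to $w_j/c_j$. The limit $w$ has $\|w\|=1$, so $v=w|_K$ is nontrivial. Restrict each integral in $\tb(w_j)$ to a small ball in the relative interior of $\Sigma_i$ on which $G_w$ is close to its infimum. By Lemma \ref{l:slices}(3) and \eqref{e:AB},
\[
\liminf_j\frac{\tb(w_j)}{c_j}\ge-\sum_it_i\inf_{\Sigma_i}G_w=A_{W,B}(v)>0.
\]
This contradicts $h\le0$.
\end{proof}

\section{Finite generation}

\subsection{Weighted basis type divisors}
Fix a valuation $w_0$. The \emph{$w_0$-weighted divisor} of an $m$-system is
\[
D_m=\frac1m\sum_{i,j}t_iq_{ij}\{s_{ij}=0\},\qquad q_{ij}=\frac{e^{-t_i\lambda_{ij}(w_0)}}{\sum_le^{-t_i\lambda_{il}(w_0)}}.
\]
It is an invariant convex combination of anticanonical $\Q$-divisors. So its log canonical threshold is computed by invariant valuations. For every $w$,
\begin{equation}\label{e:gradient}
A(w)-w(D_m)=\frac d{d\tau}\Big|_{\tau=0}H_m\bigl(\lambda(w_0)+\tau\lambda(w)\bigr).
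\end{equation}
For $w_0=\wt_\xi$, Lemma \ref{l:slices} and homogeneity give $\e_m\to0$ with
\begin{equation}\label{e:xi}
w(D_m)\le(1+\e_m)A(w)-\beta_\xi(w)\quad\text{for all }w.
\end{equation}
In this case $w(D_m)\to A(w)-\beta_\xi(w)$ along systems compatible with $w$.

\begin{lem}\label{l:special}
Let $w$ be quasi-monomial and $0<\delta\le1$. Suppose that for every sequence of systems compatible with $w$, the $w_0$-weighted divisors satisfy
\[
\liminf_m\lct(Z,\Delta_Z;D_m)\ge\delta,\qquad\liminf_m\delta\,w(D_m)\ge A(w).
\]
Then $w$ is special.
\end{lem}

\begin{proof}
We follow the proof of \cite[Theorem 5.4]{BLXZ}, and may assume $w$ is nontrivial. Choose an equivariant log smooth model $(Y,E)$ with $w\in\QM(Y,E)$. Choose an invariant subspace $V\subset R_{m_0}$ whose moving part on $Y$ is very ample. The minimum of $w$ on $V$ is attained at an eigenvector $s$. Put $\Theta=\frac1{m_0}\{s=0\}$.

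The filtration by order of vanishing along $\Theta$ has a nonnegative, nonzero concave transform. This transform is therefore positive on $\Int\Sigma$. Take systems compatible with both $w$ and this filtration. The $q_{ij}$ are uniformly comparable to $1/N_{i,m}$, so Lemma \ref{l:slices}(1) gives $D_m\ge c\Theta$ for some $c>0$ and all $m\gg0$.

Slightly decrease the coefficients in the convex combinations $\delta D_m$. We get $\Q$-divisors $D'_m\ge2c'\Theta$, with $c'>0$ fixed and rational, such that $(Z,\Delta_Z+D'_m)$ is lc, $-(K_Z+\Delta_Z+D'_m)$ is ample, and $w(D'_m)\to A(w)$. By \cite[Lemma 5.5]{BLXZ}, such a sequence makes a quasi-monomial valuation an lc place of a $\Q$-complement. Applied to $(Z,\Delta_Z+c'\Theta)$, it gives a $\Q$-complement $\Gamma\ge c'\Theta$ of $(Z,\Delta_Z)$ with lc place $w$.

Let $\Theta'$ be defined by a general element of $V$. Then $\Gamma-c'\Theta+c'\Theta'$ is again a complement, by openness of log canonicity. It has $w$ as an lc place, since $w(\Theta')=w(\Theta)$. Its strict transform dominates an effective ample $\Q$-divisor containing no stratum of $(Y,E)$. By \cite[Theorem 4.2]{LXZ}, an lc place in $\QM(Y,E)$ of such a complement is special.
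\end{proof}

\begin{prop}\label{p:delta}
If $(\bX,\xi)$ is not K-semistable, there is a special $w$ with $\beta_\xi(w)<0$. If it is K-semistable, every quasi-monomial $w$ with $\beta_\xi(w)=0$ is special.
\end{prop}

\begin{proof}
Let $b=\inf\{\beta_\xi(w):A(w)\le1\}$, a finite nonpositive number. By \eqref{e:xi}, Lemma \ref{l:special} applies with $w_0=\wt_\xi$ and $\delta=(1-b)^{-1}$ to every quasi-monomial $w$ with $\beta_\xi(w)=bA(w)$. If $b<0$, Corollary \ref{c:approx} and Lemma \ref{l:compact} produce such a $w$ with $A(w)=1$.
\end{proof}

\subsection{The first degeneration}

\begin{proof}[Proof of Theorem \ref{t:first}]
Take $\bX$ from Proposition \ref{p:construction}, and $\T=\T_0$. By Theorems \ref{t:unique} and \ref{t:exist}, there is a quasi-monomial minimizer $w$, and $w|_K$ is unique.

\emph{The minimizer is special.} Let $D_m$ be the $w$-weighted divisors of systems compatible with $w$. Let $A(w')=1$ and $0<\tau<1$. By Lemma \ref{l:H}, \eqref{e:gradient} and Taylor's formula,
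\[
h-\e_m\le H_m\bigl(\lambda(w)+\tau\lambda(w')\bigr)\le H_m(\lambda(w))+\tau\bigl(1-w'(D_m)\bigr)+C\tau^2.
\]
Here $C$ and $\e_m$ are independent of $w'$ and $\tau$. Let $m\to\infty$ and then $\tau\to0$. We get $\limsup_m\sup_{w'}w'(D_m)\le1$, that is, $\liminf\lct(Z,\Delta_Z;D_m)\ge1$. The same argument for $(1-\tau)\lambda(w)$ gives $\liminf w(D_m)\ge A(w)$. So Lemma \ref{l:special} applies.

\emph{The central fiber is K-semistable.} Put $\xi=\xi_w$, and use the torus $\T_w$. Let $w'$ be a special valuation on $Z_w$, and $\zeta=\xi+\e\xi_{w'}$. The valuation $w^\zeta$ of Lemma \ref{l:compose} has, on each $R_u$, the normalized successive minima of $\langle\cdot,\xi\rangle+\e\bar w'$ on $\gr_wR_u$. Computing on $Z_w$,
\[
h\le\tb(w^\zeta)=\sum_i\log\int e^{-t_i(\langle\alpha,\xi\rangle+\e G_{w'})}\,d\rho_i=h+\e\beta_\xi(w')+O(\e^2).
\]
Hence $\beta_\xi(w')\ge0$, and we conclude by Proposition \ref{p:delta}.

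\emph{The converse.} Let $w$ be any special valuation with $(\bX_w,\xi_w)$ K-semistable, and let $w'$ be a valuation on $Z$. Take systems compatible with both, and their $w$-weighted divisors $D_m$. The initial forms of the bases define $\wt_{\xi_w}$-weighted divisors on $Z_w$. By \eqref{e:xi}, these have threshold at least $1-o(1)$. By Lemma \ref{l:compose}, each is the limit of $D_m$ in a special test configuration. Semicontinuity gives $\lct(Z,\Delta_Z;D_m)\ge1-o(1)$, so $A(w')-w'(D_m)\ge-o(1)$. Also $A(w)-w(D_m)\to\beta_{\xi_w}(\wt_{\xi_w})=0$. By \eqref{e:gradient} and convexity, $H_m(\lambda(w'))\ge H_m(\lambda(w))-o(1)$. Thus $\tb(w')\ge\tb(w)$.
\end{proof}

\section{Polystability}

In this section $(\bX,\xi)$ is K-semistable. Call a quasi-monomial valuation \emph{neutral} if $\beta_\xi$ vanishes on it. Neutral valuations are special by Proposition \ref{p:delta}. In Lemma \ref{l:compose}, the number $\beta_\xi(w^\zeta)$ is linear in $\zeta$, and
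\begin{equation}\label{e:add}
\beta_\xi(w^{\xi_w+\e\xi_{w'}})=\beta_\xi(w)+\e\beta_\xi(w').
\end{equation}
This has two consequences for a neutral $w$. First, $(\bX_w,\xi)$ is K-semistable with respect to $\T_w$, by Proposition \ref{p:delta}. Second, $w^\zeta$ is neutral for all $\zeta$ near $\xi_w$, since a linear function with a local minimum is zero. In particular, $\bX_w$ is also the central fiber of a rational neutral valuation.

\subsection{Reduced uniform stability}

\begin{thm}\label{t:uniform}
Let $(\bX,\xi)$ be K-polystable, and take $\T$ maximal. There is $\gamma_0>0$ with $\beta_\xi(w)\ge\gamma_0\|w\|$ for all $w\in\LC$. Moreover $(\bX,\xi)$ is reduced uniformly Ding stable.
\end{thm}

\begin{proof}
If the first claim fails, twisting and scaling give $w_j\in\LC$ with $A(w_j)=\|w_j\|=1$ and $\beta_\xi(w_j)\to0$. Lemma \ref{l:compact} yields a neutral $w$ with $\|w\|=1$. Thus $\xi_w\notin N(\T)_\R$. For rational $\zeta$ near $\xi_w$, the valuation $w^\zeta$ contradicts K-polystability.

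By \eqref{e:bound}, $J_\xi(\bar w)\le2C_0A(w)$. Put $\gamma=\min\{1,\gamma_0/(2C_0)\}$. Let $\cF$ be a filtration, translated so that $\LNA(\cF)=0$. By Proposition \ref{p:BLXZ}(1) and Corollary \ref{c:approx}, there are $w_m\in\LC$ with $A(w_m)$ bounded and $\liminf G_{w_m}\ge G_\cF$. Choose twists $\eta_m$ computing $\|w_m\|$. They are bounded by \eqref{e:bound}, since $0\in\Int\Pi$. So we may assume $\eta_m\to\eta$. As $S_\xi$ is invariant under twists, the first claim gives
\[
(1-\gamma)S_\xi(\bar w_m)+\gamma\sum_it_i\sup_{\Sigma_i}\bigl(G_{w_m}+\langle\alpha,\eta_m\rangle\bigr)\le0.
\]
In the limit the same inequality holds for $\cF$ and $\eta$. It says that $-S_\xi(\cF)\ge\gamma J_\xi(\cF_\eta)$.
\end{proof}

\subsection{The second degeneration}

\begin{lem}\label{l:diamond}
Let $w,w'$ be rational and neutral. Then there are rational neutral valuations on $Z_w$ and $Z_{w'}$, invariant under $\T_w$ and $\T_{w'}$, with $\T$-equivariantly isomorphic central fibers.
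\end{lem}

\begin{proof}
Scale $w$ and $w'$ to be integer-valued. Let $D_m$ be $\wt_\xi$-weighted divisors compatible with both. By \eqref{e:xi}, there are $\delta_m<1$ tending to $1$ with $(Z,\Delta_Z+\delta_mD_m)$ klt. Adding general ample divisors, we get klt Calabi-Yau pairs $(Z,\Delta_Z+\Gamma^{(m)})$ for which the log discrepancies $a_m,a'_m$ of $w,w'$ tend to zero. By \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}, the divisors of $w$ and $w'$ lie on one model of Fano type, and
\[
\mathcal R=\bigoplus_{a,b\in\Z}(\cF_w^aR\cap\cF_{w'}^bR)\,x^{-a}y^{-b}
\]
is finitely generated. This ring is normal, and common compatible bases show that it is free over $\Bbbk[x,y]$.

Let $\cZ=\Proj\mathcal R\to\A^2$, and let $\Delta_\cZ$ be the closure of the boundary. Over $y\ne0$ and over $x\ne0$, this family is the product of $\Gm$ with the test configuration of $w$ and of $w'$, respectively. The fiber $\cZ_0$ over the origin has codimension two. Hence $-(K_{\cZ/\A^2}+\Delta_\cZ)$ is $\Q$-Cartier and relatively ample. The pair
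\[
\bigl(\cZ,\Delta_\cZ+\Gamma^{(m)}_\cZ+(1-a_m)\{x=0\}+(1-a'_m)\{y=0\}\bigr)
\]
is crepant birational to $(Z,\Delta_Z+\Gamma^{(m)})\times(\A^2,\{xy=0\})$, so it is lc. Dropping $\Gamma^{(m)}_\cZ$ and letting $m\to\infty$, we see that $(\cZ,\Delta_\cZ+\{xy=0\})$ is lc.

Put $\cZ_1=\{x=0\}$. The pair $(\cZ,\Delta_\cZ+\cZ_1)$ is plt off $\{y=0\}$, and has no lc center inside $\{y=0\}$. So it is plt, and $\cZ_1$ is normal. By adjunction, $\cZ_1$ is a $\T_w$-equivariant weakly special test configuration of $Z_w$. In particular $\cZ_0$ is reduced. Its components define distinct rational valuations $w_l$ on $Z_w$. The filtration $\cF$ given by the relative anticanonical polarization is $\ord_\cF=\min_l\bar w_l$.

By flatness along $\{y=0\}$, the successive minima of $\cF$ on each $\T$-weight space are those of $\bar w'$. So $S_\xi(\cF)=0$. On the other hand, $S_\xi(\bar w_l)\le0$ because $(\bX_w,\xi)$ is K-semistable. Therefore $S_\xi$ vanishes on each $\bar w_l$ and on each $\min\{\bar w_l,\bar w_{l'}\}$. For systems compatible with $w_l$ and $w_{l'}$, this gives
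\[
\frac1{N_{i,m}}\sum_j|\lambda_{ij}(w_l)-\lambda_{ij}(w_{l'})|\to0\qquad\text{for every }i.
\]
By Lemma \ref{l:rigid}, $w_{l'}$ is the twist of $w_l$ by some $\eta\in N(\T_0)_\R$. This $\eta$ is rational because both valuations are. The same limit now gives $\langle p_i,\eta\rangle=0$ for all $i$. By Definition \ref{d:coupled}, $\eta=0$.

Thus $\cZ_0$ is irreducible, and it is the central fiber of a rational neutral valuation on $Z_w$. By symmetry the same holds for $Z_{w'}$. In both cases the boundary on $\cZ_0$ is the one given by adjunction from $\cZ$.
\end{proof}

\begin{thm}\label{t:polystable}
There is a rational neutral $w$ with $(\bX_w,\xi)$ K-polystable. This central fiber is unique up to $\T$-equivariant isomorphism.
\end{thm}

\begin{proof}
Choose a rational neutral $w$ maximizing the rank of $\Aut(Z_w,\Delta_w)$. Suppose a valuation $w'$ violates K-polystability of $(\bX_w,\xi)$. Then its central fiber has larger rank. By \eqref{e:add}, that fiber also comes from a neutral valuation on $Z$, a contradiction.

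By Lemma \ref{l:diamond}, uniqueness follows from this claim: if $(\bX,\xi)$ is K-polystable, then $\bX_w\cong\bX$ equivariantly for every rational neutral $w$. As in \cite[Theorem 3.7]{LWX}, we use descending induction on $\dim\T$. For maximal $\T$ the claim is the definition.

Otherwise choose $\eta\in N(\T_{\max})\setminus N(\T)_\Q$, and apply Lemma \ref{l:diamond} to $\wt_\eta$ and $w$. The resulting degeneration of $Z_{\wt_\eta}=Z$ is equivariant for a larger torus. By induction, the common central fiber is $(Z,\Delta_Z)$. So $(Z,\Delta_Z)$ and $(Z_w,\Delta_w)$ degenerate equivariantly to each other. Embed both by a large anticanonical multiple, and record the boundaries in a Chow variety. Their orbits under the centralizer of $\T$ in $\mathrm{GL}(R_m)$ lie in each other's closures, and hence coincide.
\end{proof}

\section{Existence of the soliton}

Let $\Bbbk=\C$, let $(\bX,\xi)$ be K-polystable, and let $\T$ be maximal. All potentials are invariant under the maximal compact subgroup of $\T$. We work on the resolution $W$ of Section \ref{ss:coupled}.

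\subsection{The Ding functional}
Write each $P_i$ as a positive combination of rational polarizations $P_u$ of $X_i$. Fubini-Study metrics then give a semipositive big form $\theta_i\in c_1(P_i)$ on $W$. Let $\cE=\prod_i\cE^1(W,\theta_i)$ be the space of tuples of finite energy potentials. Give it the sum $d$ of the $d_1$-distances.

A tuple $\varphi$ defines a psh metric on $-(K_{Q_0}+\Delta_{Q_0})$, whose curvature on $W$ is $\sum(\theta_i+dd^c\varphi_i)+[F]$. The associated measure has the form $e^{-\sum\varphi_i}\nu_0$. As $\bX$ is klt, $\nu_0$ has $L^p$ density for some $p>1$.

Let $\MA_i(\varphi_i)$ be the probability measure proportional to $e^{-\langle\mathsf m_i,\xi\rangle}(\theta_i+dd^c\varphi_i)^n$. Let $\bE_i$ be its primitive with $\bE_i(0)=0$. Put
\[
\bE=\sum_i\bE_i,\qquad\bL(\varphi)=-\log\int e^{-\sum\varphi_i}\,d\nu_0,\qquad\bD=\bL-\bE.
\]
The weak form of \eqref{e:soliton} is
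\begin{equation}\label{e:MA}
\MA_i(\varphi_i)=\nu_\varphi:=e^{\bL(\varphi)-\sum_j\varphi_j}\nu_0\qquad(1\le i\le k).
\end{equation}

We use the following standard facts.
\begin{enumerate}
\item[(P1)] The measure $\MA_i(\varphi_i)$ is uniformly comparable to $(\theta_i+dd^c\varphi_i)^n$, and is weakly continuous for $d_1$. Also $\bE_i(\psi)-\bE_i(\varphi_i)\ge\int(\psi-\varphi_i)\MA_i(\psi)$.
\item[(P2)] The functional $\bE$ is $d$-Lipschitz, upper semicontinuous in $L^1$, and affine along psh geodesics. These are geodesics for $d$. If $\varphi\le\psi$, then $d(\varphi,\psi)\le C_1(\bE(\psi)-\bE(\varphi))$.
\item[(P3)] Closed balls in $\cE$ are $L^1$-compact, and $\bL$ is $L^1$-continuous on them. We have $|\sup\varphi_i|\le C(1+d(0,\varphi))$.
\item[(P4)] The functional $\bL$ is convex along tuples of psh paths.
\end{enumerate}
For $\xi=0$, see \cite{BBEGZ,Dar}. Fact (P4) is Berndtsson's theorem on $(Q_0,\Delta_{Q_0})$ \cite[Theorem 11.1]{BBEGZ}, with monotone approximation. The weighted statements are in \cite[Section 2]{BWN} and \cite[Section 2]{HL23} for rational classes. The construction in \cite{HL23} does not use rationality. It identifies the weighted operator, for a product of powers of positive affine functions, with the ordinary one on a bundle with fiber $W$. Our weight is a uniform limit of such products. See also \cite{BJT} for the weighted theory on singular K\"ahler spaces.

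The group $\T\times\R^k$ acts isometrically on $\cE$, through the linearizations coming from $R$ and by adding constants. The torus preserves $\bL$, since $\kappa$ has the canonical linearization. The flow of $\eta$ changes $\bE$ at the rate $-\beta_\xi(\wt_\eta)=0$. So $\bD$ is invariant. Let $\mathsf O$ be the orbit of $0$.

\subsection{Comparison with algebraic rays}
We regard a psh ray $(\Phi_t)_{t>0}$ as a function on $W\times\DD^*$, where $\DD$ is the unit disc and $t=-\log|z|^2$.

Let $w\in\LC$ and $v=w|_K$. Let $\hat v$ be the Gauss extension of $v$ with $\hat v(z)=1$. In the following construction we may assume $\bar w$ is integer-valued, after a base change $z\mapsto z^l$. Its Rees algebra is finitely generated and normal. Write $u_i=\sum_lc_{il}u_{il}$ with $c_{il}>0$, where the $u_{il}$ are sufficiently divisible lattice points in the same relatively open GIT cone of this algebra as $u_i$. Let $(s_{ilj})_j$ be an eigenbasis of $R_{u_{il}}$ compatible with $w$. Define
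\[
\Phi^w_{i,t}=\sum_lc_{il}\log\sum_j|s_{ilj}|^2e^{t\bar w(s_{ilj})}.
\]
This is a Fubini-Study metric on the GIT quotient $\cX_i$ of the Rees algebra. That quotient is a normal test configuration of $X_i$. Its central fiber is integral and defines the valuation $\hat v$.

The derivative of $\bE_i(\Phi^w_{i,t})$ is the integral over the fiber $\cX_{i,z}$ of a fixed smooth form on a product of projective spaces. It therefore tends to the integral over $\cX_{i,0}$. By the Duistermaat-Heckman formula this equals $t_i\int G_w\,d\mu_i$, first for rational $c_{il}$ and then by continuity. Twisting $w$ moves $\Phi^w_t$ within its $\T$-orbit. Together with \eqref{e:bound}, these remarks give
\begin{equation}\label{e:ray}
\bE(\Phi^w_t)=-t\beta_\xi(w)+o(t),\qquad d(\Phi^w_t,\mathsf O)\le C_2\|w\|t+O(1),
\end{equation}
with $C_2$ independent of $w$.

\begin{lem}\label{l:ray}
Let $\Phi$ be a tuple of psh rays with $\Phi_{i,t}\le Ct$ and $\bL(\Phi_t)/t\to\ell\in\R$. For every $\e>0$ there are $w\in\LC$ and $c_i\in\R$ such that
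\[
\textstyle\sum_ic_i\le\ell+\e,\qquad\Phi_{i,t}\le\Phi^w_{i,t}+c_it+O(1)\quad(t\ge1).
\]
\end{lem}

\begin{proof}
Subtracting $Ct$, we may assume $\Phi_i\le0$. Then $\Phi$ defines a psh metric $\Psi$ on $-(K_{Q_0}+\Delta_{Q_0})$ over $Q_0\times\DD$. Let $y$ range over divisorial valuations with $y(z)=1$. Write $A(y)$ for the log discrepancy on $(Q_0,\Delta_{Q_0})\times\DD$, and $y(\Psi)$ for the generic Lelong number, normalized by $y(\log|f|^2)=y(f)$.

We use the valuative criterion of integrability \cite[Appendix B]{BBJ}. It says that $|z|^{-2c}e^{-\Psi}$ is integrable near $z=0$ if and only if, for some $\delta>0$,
\begin{equation}\label{e:integrable}
A(y)-y(\Psi)\ge c+\delta A(y)\quad\text{for all }y.
\end{equation}
By Fubini's theorem, integrability holds for $c<1+\ell$ and fails for $c>1+\ell$. In particular \eqref{e:integrable} holds with $c=\ell$. Let $b=\inf_y(A(y)-y(\Psi))$. Averaging shows that \eqref{e:integrable} also holds with $c=(1-\tau)b+\tau\ell$ for $0<\tau<1$. Hence $b\le1+\ell$. Fix $y_0$ with $A(y_0)-y_0(\Psi)<1+\ell+\e/2$.

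By Nadel vanishing and Castelnuovo-Mumford regularity, there is a linearized ample $H$ on $W$ such that $\cO(mP_\kappa+H)\otimes\cJ(m\Psi)$ is globally generated on $W\times\DD$ for all $m\in r\mathbb N$; compare \cite[Section 5]{BBJ}. Fix a nonzero eigensection $e$ of $m_0P_\kappa-H$, and put $m'=m+m_0$. Take Fourier components of generators and multiply them by $e$. We get finitely many sections $z^{l_j}s_j$ generating $e\cdot\cJ(m\Psi)$ near $z=0$, with $s_j\in R_{m'}^{\T_0}$ eigenvectors for $\T$. Demailly's inequalities for multiplier ideals give
\begin{equation}\label{e:Demailly}
m\,y(\Psi)-A_{W\times\DD}(y)\le\min_jy(z^{l_j}s_j)\le m\,y(\Psi)+y(e).
\end{equation}

The restriction of $y_0$ to $K$ has log discrepancy at most $A(y_0)-1$ on $(Q_0,\Delta_{Q_0})$. Retract it to an equivariant log resolution of $\Delta_{Q_0}+\sum\{s_j=0\}$. This makes it invariant, keeps its values on the $s_j$, and does not increase its log discrepancy. Extend it to $Z$ and apply Lemma \ref{l:dominate}. By Lemma \ref{l:quotient}, we get $w\in\LC$ such that $v=w|_K$ satisfies
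\[
\hat v(z^{l_j}s_j)-m'A(\hat v)\ge y_0(z^{l_j}s_j)-m'A(y_0)-1\quad\text{for all }j.
\]
We have $\hat v(e)\le CA(\hat v)$ with $C$ independent of $m$. So \eqref{e:Demailly} gives
\[
A(\hat v)-\hat v(\Psi)\le A(y_0)-y_0(\Psi)+O\bigl((1+A(\hat v))/m\bigr).
\]
By \eqref{e:integrable} with $c=\ell$, the numbers $A(\hat v)$ stay bounded as $m\to\infty$. For $m\gg0$ the left side is therefore at most $1+\ell+\e$. By \eqref{e:AB}, it equals $1+\sum c_i$, where $c_i=-\hat v(\Phi_i)-\sigma_w(u_i)$.

Near a general point of $\cX_{i,0}$, we have $\Phi_{i,t}\le-\hat v(\Phi_i)t+O(1)$ and $\Phi^w_{i,t}=\sigma_w(u_i)t+O(1)$. So the quasi-psh function $\Phi_i-\Phi^w_i-c_it$ is locally bounded above on $\cX_i$ outside a subset of codimension two. By normality it extends across that subset. It is thus bounded above for $t\ge1$.
\end{proof}

\subsection{Properness}

\begin{prop}\label{p:proper}
We have $\bD(\varphi)\to\infty$ as $d(\varphi,\mathsf O)\to\infty$.
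\end{prop}

\begin{proof}
Otherwise, by invariance, there are $\varphi^j$ with $\bD(\varphi^j)$ bounded above, $d(0,\varphi^j)\to\infty$, and $d(0,\varphi^j)\le d(\varphi^j,\mathsf O)+1$. Let $\varphi^j_t$ be the unit speed geodesic from $0$ to $\varphi^j$. The triangle inequality gives
\begin{equation}\label{e:far}
d(\varphi^j_t,\mathsf O)\ge t-1.
\end{equation}
By (P2), after passing to a subsequence, $\bE(\varphi^j_t)\to at$ for some $a\in\R$. By (P3) and convexity in $t$, we have $\varphi^j_{i,t}\le Ct$. Passing to a further subsequence, the geodesics converge in $L^1_{\rm loc}$ to a tuple of psh rays $\Phi$, and $\bL(\varphi^j_t)\to\bL(\Phi_t)$ for almost every $t$.

Convexity of $\bD$ gives $\bD(\varphi^j_t)\le\bD(0)+o(1)$ for fixed $t$. So $\bL(\Phi_t)\le\bL(0)+at$. By (P4), $\bL(\Phi_t)/t$ has a finite limit $\ell\le a$.

Given $\e>0$, take $w$ and $c_i$ from Lemma \ref{l:ray}. Put $\psi_{i,t}=\Phi^w_{i,t}+c_it+C'$ with $C'$ large. By Hartogs' lemma, for each $t>1$ we have $\varphi^j_t\le\psi_t$ when $j\gg0$. Then (P2) and \eqref{e:ray} give
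\[
0\le\limsup_jd(\varphi^j_t,\psi_t)\le C_1\bigl(\e-\beta_\xi(w)\bigr)t+o(t).
\]
Hence $0\le\beta_\xi(w)\le\e$, and $\|w\|\le\e/\gamma_0$ by Theorem \ref{t:uniform}. Now \eqref{e:far} and \eqref{e:ray} imply
\[
t-1\le(C_1+C_2/\gamma_0)\,\e t+o(t).
\]
This is false for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:second}]
The algebraic assertions are Theorems \ref{t:polystable} and \ref{t:uniform}. It remains to solve \eqref{e:MA}. By Proposition \ref{p:proper} and invariance, $\bD$ has a bounded minimizing sequence. By (P2) and (P3), it has a minimizer $\varphi$.

Fix $i$ and an invariant continuous function $f$ on $W$. For $\tau>0$, let $\psi_\tau$ be the largest $\theta_i$-psh function below $\varphi_i+\tau f$. It differs from $\varphi_i$ by $O(\tau)$ uniformly. Its Monge-Amp\`ere measure is carried by $\{\psi_\tau=\varphi_i+\tau f\}$ \cite{GLZ}, and by (P1) so is $\MA_i(\psi_\tau)$. Replace $\varphi_i$ by $\psi_\tau$ in $\bD$. Minimality, the monotonicity of $\bL$ and (P1) give
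\[
0\le\tau\int f\,d\nu_\varphi-\tau\int f\,\MA_i(\psi_\tau)+o(\tau).
\]
Divide by $\tau$ and let $\tau\to0$. Doing this for $f$ and $-f$ proves \eqref{e:MA}.

Finite energy potentials have zero Lelong numbers. So $\nu_\varphi$ has $L^p$ density for some $p>1$, by Skoda's theorem and H\"older's inequality. The $\varphi_i$ are then bounded, by (P1) and \cite{EGZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If \eqref{e:star} fails, use Proposition \ref{p:necessary}. If it holds, Theorem \ref{t:first} shows that $h$ is finite and gives the first step. Theorem \ref{t:second} gives the rest.
\end{proof}

\section{Examples}

Let $X$ be the blow-up of $\PP^d\times\PP^d$ along the diagonal, with exceptional divisor $E$. For $d=1$, this means that $E$ is the diagonal. Write $[a,b,c]=aH_1+bH_2-cE$, where $H_1,H_2$ are the hyperplane classes. By Pieri's rule, for integers $0\le c\le\min(a,b)$,
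\[
H^0(X,[a,b,c])=\bigoplus_{j=c}^{\min(a,b)}V_j.
\]
Here $V_j$ is the irreducible $\mathrm{SL}_{d+1}$-module with highest weight vector $x_0^{a-j}y_0^{b-j}(x_0y_1-x_1y_0)^j$. These modules are pairwise non-isomorphic. So an invariant valuation is determined by its value on $x_0y_1-x_1y_0$, and is a multiple of $\ord_E$. By Weyl's dimension formula, the measure $\Dh_{[a,b,c],\ord_E}$ is the distribution of $j-c$ for the density proportional to
\[
(a+b-2j)\bigl(j(a+b-j)\bigr)^{d-1},\qquad c\le j\le\min(a,b).
\]
Denote its mean by $S[a,b,c]$.

Suppose $\Delta$ is a multiple of $E$. The minimizer of $\tb$ is invariant, since it is unique. The derivative of $\tb(\tau\ord_E)$ at $\tau=0$ is $A_{X,\Delta}(E)-\sum S(L_i)$. If this is negative, the minimizer is therefore a positive multiple of $\ord_E$.

\begin{proof}[Proof of Theorem \ref{t:examples}]
(1) Take $d=3$ and $\Delta=0$. The variety $X$ embeds in $\PP^3\times\PP^3\times\mathrm{Gr}(2,4)$, so $[a,b,c]$ is ample for $0<c<\min(a,b)$. We have $-K_X=[4,4,2]$. For small rational $\e>0$, put
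\[
L_1=[2+\e,2-\e,2\e],\qquad L_2=[2-\e,2+\e,2-2\e].
\]
As $\e\to0$,
\[
S(L_1)\to S[2,2,0]=2\int_0^1\bigl(1-(1-x^2)^3\bigr)\,dx=\frac{38}{35}>1=A_X(E).
\]
So the first degeneration is the one defined by $E$.

For a coupled log Fano pair with $k=2$ and rational $u_i$, the rank of the multiplication map $R_{mu_1}\otimes R_{mu_2}\to R_{m\kappa}$ grows like $(P_1+P_2)^nm^n/n!$ for divisible $m$. In $\gr_ER$, its image involves only summands with $j\le(4-2\e)m$, whereas $R_{m\kappa}$ has $2m\le j\le4m$. Hence $(P_1+P_2)^6<(-K_X)^6$ after the first step. The rank cannot increase in the second step.

(2) Take $d=1$ and $\Delta=\frac45E$, with
\[
L_1=[\tfrac25,\tfrac15,0],\qquad L_2=[\tfrac15,\tfrac25,0],\qquad L_3=[\tfrac35,\tfrac35,0].
\]
Then $\sum S(L_i)>S(L_3)=\frac15=A_{X,\Delta}(E)$. So the first degeneration is again defined by $E$. Up to a Veronese subring, its ring is
\[
\Bbbk[x_0,x_1,y_0,y_1,e]/(x_0y_1-x_1y_0),
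\]
with boundary $\frac45\{e=0\}$. This is a toric pair, so every valuation invariant under a maximal torus has the form $\wt_\eta$. The K-semistable central fiber is therefore already K-polystable. Its quotient at $[a,b,0]$ is the toric surface of the polygon
\[
\{(j,l):0\le j\le\min(a,b),\ 0\le l\le a+b-2j\}.
\]
This surface is $\mathbb F_2$ if $a\ne b$, and $\PP(1,1,2)$ if $a=b$.
\end{proof}

\end{document}
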